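\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGO}{PGO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Kb}{\overline{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title[Finite automorphism groups of forms of flag varieties]{Optimal bounds for finite automorphism groups of forms of flag varieties}
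\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a perfect field containing all roots of unity, and let $X$ be a $K$-form of a flag variety $F$ of any Dynkin type. We give an explicit number $c(F)$ such that either $\mathbb{G}_m$ acts faithfully on $X$, so that $X$ is ruled, or every finite subgroup of $\Aut_K(X)$ has at most $c(F)$ elements. This number is optimal for every $F$. We also prove that finite subgroups of a connected anisotropic reductive $K$-group of rank $r$ are nilpotent of order at most $2^{\lfloor 9r/4\rfloor}$, which is optimal for every $r$.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the notions that appear in the main theorem.

\begin{defn}[Definition 2.9 in \cite{Po}]
A group is bounded if the orders of its finite subgroups have a finite upper bound.
\end{defn}

\begin{defn}
A flag variety is a positive dimensional quotient $F$ of a semisimple group over an algebraically closed field by a (smooth) parabolic subgroup. A form of $F$ is a $K$-variety which becomes isomorphic to $F$ over $\Kb$. We write $G_F$ for the identity component of $\Aut(F)$, and $O_F$ for its group of components. We call $F$ simple if $G_F$ is simple.
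\end{defn}

Let $\nu(n)$ be the largest power of $2$ dividing $n$. For a simple flag variety $F$ define $c(F)$ by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
G_F & O_F=1 & |O_F|=2\\ \hline
A_{n-1} & n^2 & \max\{n^2,\,2^n\nu(n)\}\\
B_r & 4^r & \\
C_r & 2^{r+1}\nu(r) & \\
D_r,\ r\text{ even} & 2^{2r-1}\nu(r) & 4^r\nu(r)\\
D_r,\ r\text{ odd} & 4^{r-1} & 4^r\\
E_6 & 3^6 & 2\cdot 3^6\\
G_2,\ F_4,\ E_7,\ E_8 & 2^3,\ 2^5,\ 2^{11},\ 2^{15} &
\end{array}
\]
The only remaining case is type $D_4$ with $O_F\cong S_3$, where we put $c(F)=3072$. Every flag variety can be written as $F=\prod F_i^{m_i}$ with pairwise non-isomorphic simple $F_i$, and we put
\[
c(F)=\prod_i m_i!\;c(F_i)^{m_i}.
\]

\begin{thm}\label{Main}
Let $K$ be a perfect field containing all roots of unity, and let the $K$-variety $X$ be a form of a flag variety $F$. Exactly one of the following holds.
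\begin{enumerate}
\item Every finite subgroup of $\Aut_K(X)$ has order at most $c(F)$.
\item The group $\mathbb{G}_m$ acts faithfully on $X$. In this case $\Aut_K(X)$ is not bounded and $X$ is ruled, that is, birational to a product $Y\times\mathbb{P}^1$.
\end{enumerate}
The constant is optimal: every complex flag variety $F$ has a form over some field $\CC(t_1,\dots,t_N)$ whose automorphism group is bounded and has a subgroup of order $c(F)$.
\end{thm}

A form satisfying (1) may still be ruled. For non-ruled forms we obtain the best bound in terms of the dimension.

\begin{cor}\label{NonRuled}
Let $K$ and $X$ be as above and let $d=\dim X$. Then either $X$ is ruled, or every finite subgroup of $\Aut_K(X)$ has order at most $4^d$. For every $d$ this order is attained on a non-ruled form.
\end{cor}

The proof also gives the following result on algebraic groups.

\begin{thm}\label{Red}
Let $G$ be a connected anisotropic reductive group of rank $r$ over a perfect field $K$ containing all roots of unity. Every finite subgroup of $G(K)$ is nilpotent and has order at most $2^{\lfloor 9r/4\rfloor}$. For every $r$ this order is attained for suitable $K$ and $G$.
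\end{thm}

T.~Bandman and Yu.~G.~Zarhin proved boundedness for anisotropic quadrics, with the bound $4$ for conics \cite{BZ}. A.~Guld proved that in characteristic $0$, in the presence of all roots of unity, a form of $F$ is ruled or has a bounded automorphism group, provided that $F$ is admissible (Theorem 1.4 in \cite{Gu}). In our notation admissibility means that $G_F$ has type $A$ and $O_F=1$.

The strongest general result known to us is due to C.~Shramov and V.~Vologodsky \cite{SV}. In the setting of Theorem \ref{Red} they show that the order of a finite subgroup divides $\Upsilon(r)^N$. Here $\Upsilon(r)$ is the least common multiple of the orders of the finite subgroups of $\GL_r(\ZZ)$, and $N$ is the least dimension of a faithful representation of $G_{\Kb}$. This already implies the qualitative part of Theorem \ref{Main}, without admissibility. They also obtain the bound $n^2$ for Severi--Brauer varieties of dimension $n-1$, which we use. For quadrics in $\mathbb{P}^{n-1}$ they obtain $2^{n-1}$ if $n$ is odd and $8^{n-1}$ if $n$ is even; our table gives the exact value $2^{n-1}\nu(n)$. What we add is the optimal constant in all the other cases, the optimal bound in terms of the rank, and nilpotency. Birational automorphism groups, which were one motivation for \cite{Gu}, are not treated here.

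The proof runs as follows. Let $\Gamma$ be a finite $p$-subgroup of an anisotropic group $G$. Using torsors over the affine line, we show that an element of order $p$ never lies in a split torus over an extension of degree prime to $p$. Next we replace the action of a Sylow $p$-subgroup of the Galois group by the action of a finite $p$-group $S$ of algebraic automorphisms. The elements of $\Gamma$ then lie in distinct components of the fixed group of $S$, so Smith theory bounds $|\Gamma|$ by the total mod $p$ Betti number of $G$. Nilpotency comes from applying the first step to covers of the line with three branch points. It allows us to handle groups whose order has several prime factors.

Several ingredients are borrowed. The first step is modelled on P.~Gille's proof of the norm principle \cite{Gi}. The second is an equivariant variant of the reduction of torsors to finite subgroups of torus normalizers by V.~Chernousov, P.~Gille and Z.~Reichstein \cite{CGR}. Our exceptional examples are loop forms in the sense of P.~Gille and A.~Pianzola \cite{GP}, and several of them come from the Jordan subgroups of A.~V.~Alekseevskii \cite{Al}.

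Section \ref{Pre} contains background material. Section \ref{Line} deals with torsors over the affine line, Section \ref{pGr} with $p$-groups, and Section \ref{Nil} with nilpotency. We prove Theorem \ref{Main} in Section \ref{Proof}. Theorem \ref{Red} and Corollary \ref{NonRuled} are completed in Section \ref{Last}.

\subsection{Conventions}
The letter $K$ always denotes a perfect field containing all roots of unity of $\Kb$. Its algebraic extensions have the same properties. Reductive groups are connected, and their rank is the absolute rank. A reductive group is anisotropic if it contains no copy of $\mathbb{G}_m$. We write $X_*(T)$ for the geometric cocharacter lattice of a torus $T$, and $\Int(g)$ for conjugation by $g$. For classical groups and algebras with involution we follow \cite{KMRT}.

\section{Preliminaries}\label{Pre}

\subsection{Automorphism groups of flag varieties}\label{AutF}
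By a theorem of M.~Demazure \cite{De}, $G_F$ is semisimple and adjoint, $F$ is the variety of its parabolic subgroups of some type, and the automorphism group scheme of $F$ consists of the automorphisms of $G_F$ preserving this type. Thus $O_F$ is the stabilizer of the type in the symmetry group of the Dynkin diagram.

For a form $X$ of $F$, let $G_X$ be the identity component of its automorphism group scheme. It is a $K$-form of $G_F$, and it has inner type if $O_F=1$. Grouping the simple factors of $F$ into Galois orbits gives
\begin{equation}\label{dec}
X=\prod_j R_{K_j/K}X_j,
\end{equation}
where $X_j$ is a form of a simple flag variety over a finite extension $K_j$ of $K$.

If $G_X$ is isotropic, then $\mathbb{G}_m$ acts faithfully, hence generically freely, on $X$. Rosenlicht's theorem and Hilbert's Theorem 90 show that $X$ is ruled, and the roots of unity show that $\Aut_K(X)$ is not bounded. So Theorem \ref{Main} is a statement about anisotropic groups.

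\subsection{Anisotropic groups}
Let $G$ be an anisotropic reductive $K$-group. Its reductive subgroups and its quotients are anisotropic. Every element of $G(K)$ is semisimple and lies in a maximal $K$-torus (see Section 3 of \cite{SV}). In particular, the order of a finite subgroup of $G(K)$ is invertible in $K$. We will also use the well-known equality
\begin{equation}\label{BT}
G\bigl(K((s))\bigr)=G\bigl(K[[s]]\bigr).
\end{equation}
Indeed, a $K$-point of the affine Grassmannian lies in the orbit attached to a Galois invariant conjugacy class of cocharacters $\lambda$. This orbit maps canonically to the variety of parabolic subgroups of type $\lambda$. By anisotropy $\lambda$ is central, and then trivial.

\begin{thm}[Theorem 1.2 in \cite{SV}]\label{InnerA}
If $D$ is a central division $K$-algebra of degree $n$, then every finite subgroup of $D^*/K^*$ is abelian of order dividing $n^2$.
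\end{thm}

\begin{lem}\label{Tori}
If $T$ is an anisotropic $K$-torus of dimension $r$, then every finite subgroup $\Gamma\leq T(K)$ has order at most $2^r$.
\end{lem}

\begin{proof}
Let $\Lambda=X_*(T)$ and choose a Galois invariant Euclidean norm on $\Lambda\otimes\mathbb{R}$. As the roots of unity lie in $K$, we may write $\Gamma=\Lambda'/\Lambda$, where $\Lambda'\supseteq\Lambda$ is a lattice in which every coset of $\Lambda$ is Galois stable. The open Voronoi cell
\[
\Omega=\{v : |v|<|v-\lambda|\text{ for all }0\neq\lambda\in\Lambda\}
\]
is convex and symmetric, and its volume is the covolume of $\Lambda$. A vector $v\in\Omega\cap\Lambda'$ is the only shortest vector of $v+\Lambda$. So it is Galois invariant, hence zero. By Minkowski's convex body theorem the volume of $\Omega$ is at most $2^r$ times the covolume of $\Lambda'$.
\end{proof}

An involution $\tau$ of an algebra is anisotropic if $\tau(w)w\neq0$ for all $w\neq 0$. An isometry is an element $b$ with $\tau(b)b=1$.

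\begin{lem}\label{Isom}
Let $\tau$ be an anisotropic $K$-linear involution of a $K$-algebra, and let $\Sigma$ be a finite group of isometries whose order is invertible in $K$. Then $\Sigma$ spans a subalgebra $Ke_1\times\dots\times Ke_m$ with idempotents $e_i=\tau(e_i)$, and its elements have the form $\sum\pm e_i$.
\end{lem}

\begin{proof}
The eigenprojectors $e_\zeta\in K[b]$ of $b\in\Sigma$ satisfy $\tau(e_\zeta)=e_{\zeta^{-1}}$. By anisotropy $e_\zeta=0$ unless $\zeta=\pm1$. So $b^2=1$ for all $b\in\Sigma$, the group $\Sigma$ is abelian, and the claim follows.
\end{proof}

\subsection{Betti numbers}
Let $p$ be a prime invertible in $K$. For a quasi-projective $\Kb$-scheme $Y$ put $b_p(Y)=\sum_j\dim H^j_{\text{\'et}}(Y,\FF_p)$. If a finite $p$-group $S$ acts on $Y$, the Smith--Floyd inequality says that
\begin{equation}\label{Smith}
b_p(Y^S)\leq b_p(Y).
\end{equation}
In the \'etale setting it follows from Section 8 of \cite{Se}. One reduces to $S=\langle g\rangle$ of order $p$. Let $\mathcal{A}$ and $\mathcal{B}$ be the direct images on $Y/S$ of the constant sheaves $\FF_p$ on $Y$ and $Y^S$, and let $t=g-1$. There are exact sequences
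\[
0\to t^i\mathcal{A}\to\mathcal{A}\to\mathcal{B}\oplus t^{p-i}\mathcal{A}\to0\qquad(0<i<p).
\]
Adding the resulting inequalities between total dimensions of cohomology for $i=1$ and $i=p-1$ gives \eqref{Smith}.

For a semisimple group $G$, the number $b_p(G)=b_p(G_{\Kb})$ equals the total mod $p$ Betti number of the corresponding compact Lie group \cite{FP}. For adjoint groups we need the following values (\cite{BB}, \cite{Ka}).
\begin{equation}\label{Betti}
\renewcommand{\arraystretch}{1.2}
\begin{gathered}
\begin{array}{c|cccc}
 & A_{n-1} & B_r & C_r & D_r\\ \hline
b_2 & 2^{n-1}\nu(n) & 4^r & 2^{r+1}\nu(r) & 2^{2r-1}\nu(r)
\end{array}\\[1ex]
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
b_2 & 2^3 & 2^5 & 2^7 & 2^{11} & 2^{15}\\
b_3 & 4 & 48 & 1728 & &
\end{array}
\end{gathered}
\end{equation}
In general $b_2(G)\leq b_2(G^{\mathrm{ad}})$. Indeed, coverings of odd degree do not change $b_2$. For a double covering $G'\to G''$ of connected compact groups, $H^*(G'',\FF_2)$ is free over the Hopf subalgebra $\FF_2[x]/(x^h)$, $h\geq2$, generated by the class of the covering. The Gysin sequence then gives $b_2(G')=2b_2(G'')/h$.

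\section{Torsors over the affine line}\label{Line}

In this section $G$ is a reductive $K$-group and $L|K$ is a finite extension. Since $L$ is perfect, every $G$-torsor over $\mathbb{A}^1_L$ is constant by the theorem of M.~S.~Raghunathan and A.~Ramanathan \cite{RR}.

\begin{lem}\label{Glue}
Let $U\subset\mathbb{A}^1_L$ be a dense open subset whose complement contains a rational point. If a $G$-torsor over $U$ is trivial over the completion of $L(t)$ at each point of $\mathbb{A}^1_L\setminus U$, then it is trivial.
\end{lem}

\begin{proof}
Glue it to the trivial torsors over the completed local rings at these points. The result is a constant torsor over $\mathbb{A}^1_L$ with a trivial fibre over a rational point.
\end{proof}

Let $p$ be a prime invertible in $K$, and fix a primitive $p$-th root of unity. Let $V\leq G(K)$ be a finite elementary abelian $p$-group, written additively. Kummer theory gives $H^1(E,V)=V\otimes E^*$ for every field $E\supseteq K$. Note that $x\otimes\zeta=0$ if $\zeta$ is a root of unity.

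\begin{defn}
Let $x\in V$ and $\kappa\in V\otimes L^*$. The pair $(x,\kappa)$ is $L$-neutral if $x\otimes s+\kappa$ has trivial image in $H^1(L((s)),G)$. The element $x$ is $L$-neutral if $(x,0)$ is.
\end{defn}

By Hilbert's Theorem 90, $x$ is $L$-neutral if it lies in a split torus of $G_L$.

\begin{prop}\label{Norm}
If $G$ is anisotropic and $x\in G(K)$ is an $L$-neutral element of order $p$, then $p$ divides $[L:K]$.
\end{prop}

\begin{proof}
Write $L=K[t]/(f)$ with $f(0)=1$, and consider the $G$-torsor induced by $x\otimes f$ over the locus $tf\neq0$ in $\mathbb{A}^1_K$. It is trivial over the completion $L((f))$ by assumption. It is trivial over $K((t))$ because $f$ is a $p$-th power there. By Lemma \ref{Glue} it is trivial.

Let $Y$ be the smooth projective model of the curve $y^p=f(t)$. Triviality means that there is $h\in G(K(Y))$ with $\sigma(h)=hx$, for a suitable generator $\sigma$ of $\Gal(K(Y)|K(t))$. If $p$ does not divide $\deg f$, then $Y$ is totally ramified over $\infty$, so it has a $K$-point fixed by $\sigma$. By \eqref{BT}, $h$ is regular at this point. Evaluating there gives $x=1$, a contradiction.
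\end{proof}

\begin{lem}\label{Rules}
Suppose that $(x,\kappa)$ and $(y,\kappa)$ are $L$-neutral. Then so are $(x-y,\kappa)$ and $(x,\kappa+x\otimes a)$ for every $a\in L^*$.
\end{lem}

\begin{proof}
For the second pair substitute $as$ for $s$. By Lemma \ref{Glue}, the classes $x\otimes t+\kappa$ and $x\otimes t+y\otimes(1-t)+\kappa$ induce trivial $G$-torsors over $L(t)$. Completing at infinity, we find that $(-x,\kappa)$ and $(-x-y,\kappa)$ are $L$-neutral. Now replace $x$ by $-x$.
\end{proof}

We recall some facts about an element $z$ of prime order $p$ in an absolutely simple adjoint group $G$. If $p$ does not divide $|\pi_1(G)|$, then $H=Z_G(z)$ is connected, and its Weyl group is the stabilizer of $z$ in the Weyl group $W$ of $G$ (Section 2 of \cite{St}). Let $m_i$ be the labels of the extended Dynkin diagram, given by $m_0=1$ and the coefficients of the highest root. The element $z$ has Kac coordinates: integers $s_i\geq0$ with $\sum m_is_i=p$. The nodes with $s_i=0$ form the Dynkin diagram of $H$. With $J=\{j : s_j\neq0\}$, the character group of the centre $Z(H)$ is the quotient of $\ZZ^J$ by the vector $(m_j)_{j\in J}$.

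\begin{lem}\label{Primes}
Let $G$ be anisotropic, absolutely simple and adjoint, and let $K'$ be the smallest extension of $K$ over which it has inner type. Let $z\in G(K)$ have prime order $p$, not dividing $[K':K]\cdot|\pi_1(G)|$. Then $H=Z_G(z)$ is semisimple, has inner type over $K'$, and has centre of order $p$. Its Dynkin diagram is obtained from the extended diagram of $G$ by deleting one node with label $p$.
\end{lem}

\begin{proof}
Let $T$ be a maximal $K$-torus containing $z$. The Galois group of $K'$ acts on $X_*(T)$ through $W$. It fixes $z\in X_*(T)\otimes\mu_p$ and acts trivially on $\mu_p$, so it acts through the Weyl group of $H$. Hence, over $K'$, the group $H$ has inner type and its central torus is split. By Proposition \ref{Norm}, $z$ does not lie in this torus. Therefore $p$ divides every $m_j$ with $j\in J$. As $\sum m_js_j=p$, the set $J$ consists of one node, with label $p$.
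\end{proof}

In particular, outside type $A$ only the primes $2$, $3$ and $5$ can divide the order of a finite subgroup of $G(K)$. In types $A_1$, $A_3$, $B$, $C$ and $D$, except for trialitarian $D_4$, all finite subgroups are $2$-groups.

\section{\texorpdfstring{Actions of $p$-groups}{Actions of p-groups}}\label{pGr}

The first lemma is a rational version of a classical argument of A.~Borel and J.-P.~Serre \cite{BS}.

\begin{lem}\label{Stable}
Let $p$ be invertible in $K$. A finite $p$-group $\Delta$ of $K$-automorphisms of a reductive $K$-group $H$ preserves a maximal $K$-torus.
\end{lem}

\begin{proof}
We use induction on $\dim H$. We may assume that $H$ is semisimple and $\Delta\neq1$. Let $\delta\neq1$ be central in $\Delta$. The group $(H^\delta)^\circ$ is reductive, $\Delta$-stable and of smaller dimension, so it has a $\Delta$-stable maximal $K$-torus. Since $\delta$ is a semisimple automorphism, the centralizer of this torus is a maximal torus of $H$ (Theorem 1.8 in \cite{DM}).
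\end{proof}

If $G'$ is a $K$-structure on the group $G_{\Kb}$, we write $\sigma_{G'}$ for the corresponding action of $\sigma\in\Gal(\Kb|K)$ on $G(\Kb)$.

\begin{lem}\label{Model}
Let $G$ be a semisimple $K$-group, and let $\Delta$ be a finite group of $K$-automorphisms of $G$ preserving a maximal $K$-torus $T$. There are a $K$-structure $G'$ on $G_{\Kb}$ and a continuous homomorphism $\sigma\mapsto s_\sigma$ from $\Gal(\Kb|K)$ onto a finite group $S$ of $K$-automorphisms of $G'$ such that:
\begin{enumerate}
\item $\sigma_G=s_\sigma\circ\sigma_{G'}$, and $T$ is a split $K$-torus in $G'$;
\item $\Delta$ consists of $K$-automorphisms of $G'$ and commutes with $S$;
\item $S$ fixes every $g\in G(K)$ with $\Int(g)\in\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(G_0,T_0)$ be the split model of $(G,T)$ over $\ZZ$, and let $N$ be its automorphism group. This is an extension of the finite automorphism group of the root datum by the torus $T_0^{\mathrm{ad}}$, and the finite group $N(\ZZ)$ meets all of its components. Let $N'\leq N(\Kb)$ be generated by the image of $N(\ZZ)$ and the torsion of $T_0^{\mathrm{ad}}(\Kb)$. Because $K$ contains all roots of unity, $N'\leq N(K)$.

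Let $I$ be the set of $\Kb$-isomorphisms $(G_0,T_0)\to(G,T)$. Then $I/N'$ is an affine space under the $\mathbb{Q}$-vector space $T^{\mathrm{ad}}(\Kb)/\mathrm{torsion}$. The group $\Gal(\Kb|K)\times\Delta$ acts on it by affine maps with finite orbits. The barycentre of an orbit is a fixed point $\phi N'$.

Identify $G_{\Kb}$ with $(G_0)_{\Kb}$ by $\phi$, and let $G'=(G_0)_K$. Then $\Delta\leq N'$, and the cocycle $s_\sigma=\phi^{-1}\circ{}^\sigma\phi$ takes values in $N'$. As these values are rational, it is a homomorphism. This proves (1). The group $\Delta$ commutes with both Galois actions, which gives (2). In (3) write $g=nt$, where $n\in G_0(\ZZ)$ normalizes $T_0$ and $t\in T_0(\Kb)$. Since $\Int(t)\in N'$, the element $t$ has finite order. So $g$ is fixed by both Galois actions, and hence by $S$.
\end{proof}

\begin{thm}\label{pBound}
Let $G$ be an anisotropic semisimple $K$-group and let $\Gamma\leq G(K)$ be a non-trivial finite $p$-group. Then $|\Gamma|\leq b_p(G)$.
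\end{thm}

\begin{proof}
Replace $K$ by the fixed field of a Sylow pro-$p$ subgroup of $\Gal(\Kb|K)$. The group $G$ may become isotropic. However, by Proposition \ref{Norm}, no element of order $p$ in $\Gamma$ lies in a split torus of $G$.

Consider pairs $(G',S)$ of the following kind: $G'$ is a $K$-structure on $G_{\Kb}$, and $S$ is a finite $p$-group of $K$-automorphisms of $G'$; the fixed group $M$ of $S$ contains $\Gamma$; and the Galois actions of $G$ and $G'$ agree on $M(\Kb)$. One such pair is $(G,1)$. Choose a pair with $\dim M$ minimal. The group $M^\circ$ is reductive, as $p$ is invertible in $K$. We claim that $\Gamma\cap M^\circ=1$.

Otherwise this normal subgroup of $\Gamma$ contains a central element $z$ of order $p$. The commuting groups $S$ and $\Int(\Gamma)$ generate a finite $p$-group $\Delta$ of $K$-automorphisms of $G'$. By Lemma \ref{Stable} there is a $\Delta$-stable maximal $K$-torus $T_1$ of $Z_{M^\circ}(z)^\circ$. Since $z$ lies in some torus of $M^\circ$, it is a central element of $Z_{M^\circ}(z)^\circ$, and so $z\in T_1$. Applying Lemma \ref{Stable} to $Z_{G'}(T_1)$, we extend $T_1$ to a $\Delta$-stable maximal $K$-torus $T$ of $G'$.

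Lemma \ref{Model} for $(G',T,\Delta)$ produces a $K$-structure $G''$ and a group $S'$. The latter is a quotient of the Galois group, hence a $p$-group. By properties (1)--(3), $(G'',SS')$ is again a pair of our kind. By minimality $S'$ acts trivially on $M^\circ$. Therefore the Galois actions of $G$, $G'$ and $G''$ agree on $T_1$. As $T$ is split in $G''$, the torus $T_1$ is split in $G$. It contains $z$, a contradiction.

Thus the elements of $\Gamma$ lie in distinct components of $M$, and \eqref{Smith} gives $|\Gamma|\leq b_p(M)\leq b_p(G)$.
\end{proof}

\section{Nilpotency}\label{Nil}

Arbitrarily large primes occur in type $A$, so we treat this type first.

\begin{lem}\label{OuterA}
Let $G$ be an anisotropic adjoint group of outer type $A_{n-1}$. Every finite subgroup $\Gamma\leq G(K)$ is nilpotent of order at most $2^{n-1}\nu(n)$.
\end{lem}

\begin{proof}
We have $G=\PGU(B,\tau)$, where $B$ is central simple of degree $n$ over a quadratic extension $E|K$ and $\tau$ is an anisotropic unitary involution. So
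\[
G(K)=\{b\in B^* : \tau(b)b\in K^*\}/E^*.
\]
We call $\tau(b)b$ the multiplier of $b$. Let $\Gamma_0$ be the kernel of the homomorphism $\Gamma\to E^*/E^{*n}$ induced by the reduced norm. It consists of the elements having a lift of finite order. The multiplier of such a lift is a root of unity, so the lift can be rescaled to an isometry of finite order, which is unique up to sign. These isometries form a finite group. By Lemma \ref{Isom}, $\Gamma_0$ is a $2$-group, and we obtain idempotents $e_i$ which are permuted by $\Gamma$.

Let $\gamma\in\Gamma$ have odd order. An odd power of the multiplier of a lift is a norm from $E$, hence so is the multiplier itself. Thus $\gamma$ lifts to an isometry $b$. If $be_ib^{-1}\neq e_i$, then $w=e_i+\sqrt{-1}\,be_i$ is non-zero and $\tau(w)w=0$, which is impossible. So $\gamma$ centralizes $\Gamma_0$. Since $\Gamma/\Gamma_0$ is abelian, the Sylow $2$-subgroup $\Gamma_2$ is normal, and $\gamma$ acts trivially on $\Gamma_0$ and on $\Gamma_2/\Gamma_0$. By coprimality it centralizes $\Gamma_2$. Therefore $\Gamma=\Gamma_2\times A$, with $A$ abelian of odd order $m$.

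The commutator of lifts of two commuting elements is a root of unity and an isometry, so it is $\pm1$. It is $1$ if one of the two elements has odd order. Hence the lifts of $A$ span a commutative $\tau$-stable $E$-algebra $M$, which commutes with all lifts of $\Gamma$. No non-trivial element of $A$ has a lift of finite order, so $b\mapsto b^m$ embeds $A$ in $E^*/E^{*m}$. By Kummer theory $M$ is a field of degree $m$ over $E$.

The centralizer $B'$ of $M$ is central simple of degree $k=n/m$ over $M$, and $\tau$ restricts to an anisotropic unitary involution of $B'$. As $m$ is odd, $M^*/E^*$ has no $2$-torsion. So $\Gamma_2$ embeds in $\PGU(B',\tau)(M^\tau)$. Theorem \ref{pBound} and \eqref{Betti} give
\[
|\Gamma|\leq m\cdot2^{k-1}\nu(k)\leq2^{n-1}\nu(n).\qedhere
\]
\end{proof}

\begin{thm}\label{Nilp}
Finite subgroups of an anisotropic reductive $K$-group are nilpotent.
\end{thm}

\begin{proof}
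Choose a counterexample $\Gamma\leq G(K)$ of minimal order, allowing $K$ and $G$ to vary.

\emph{Step 1: reduction.} All proper subgroups of $\Gamma$ are nilpotent. By Schmidt's theorem (9.1.9 in \cite{Ro}), $\Gamma=V\rtimes\langle c\rangle$, where $V$ is a $p$-group and the order of $c$ is a power of a prime $\ell\neq p$. The conjugates of $c$ generate $\Gamma$, since otherwise $\langle c\rangle$ would be a Sylow subgroup of a nilpotent normal subgroup, and hence normal.

Suppose that $z$ is a central element of $\Gamma$ of prime order. Together with any conjugate of $c$ it generates a cyclic group, which lies in a torus. Hence $\Gamma$ lies in $H=Z_G(z)^\circ$, and $\Gamma/\langle z\rangle$ is a smaller counterexample in $H/\langle z\rangle$. So $\Gamma$ has trivial centre.

The element $c^\ell$ centralizes $V$, so $c^\ell=1$. Moreover, $c$ acts non-trivially on any minimal normal subgroup of $\Gamma$ inside the centre of $V$, and by minimality of $\Gamma$ this subgroup is $V$. Thus $V$ is a non-trivial irreducible $\FF_p[\langle c\rangle]$-module, and
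\begin{equation}\label{Sum}
1+c+\dots+c^{\ell-1}=0\quad\text{on }V.
\end{equation}

The group $\Gamma$ embeds in $G^{\mathrm{ad}}(K)=\prod G_i(K_i)$, where the $G_i$ are absolutely simple over finite extensions $K_i$. As $V$ is its only minimal normal subgroup, $\Gamma$ embeds in one factor. So we may assume that $G$ is absolutely simple and adjoint. By Theorem \ref{InnerA} and Lemma \ref{OuterA} it does not have type $A$. Hence $\ell\leq5$ by Lemma \ref{Primes}.

\emph{Step 2: splitting $c$.} Let $T$ be a $K$-torus containing $c$, and let $\Theta$ be the Galois group of its splitting field. Let $L$ be the fixed field of a Sylow $p$-subgroup $\Theta_p$. The element $c$ corresponds to an invariant class in $X_*(T)/\ell X_*(T)$. By averaging, this class lifts to a $\Theta_p$-invariant cocharacter. So $c$ lies in a split torus of $G_L$, while $p\nmid[L:K]$.

\emph{Step 3: a cover with three branch points.} Let $\zeta$ be a primitive $\ell$-th root of unity. Adjoin to $L(t)$ elements $u$ and $y_i$, $i\in\ZZ/\ell\ZZ$, with
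\[
u^\ell=t,\qquad y_i^p=1-\zeta^iu.
\]
This is a Galois extension, unramified outside $t=0,1,\infty$. Its group is $\FF_p^\ell\rtimes\ZZ/\ell\ZZ$, where the generator of $\ZZ/\ell\ZZ$ acts by $u\mapsto\zeta u$ and $y_i\mapsto y_{i+1}$. Given $x\in V$, send the $i$-th basis vector of $\FF_p^\ell$ to $c^ix$ and this generator to $c$. We obtain a $\Gamma$-torsor over $\mathbb{P}^1_L\setminus\{0,1,\infty\}$. Over $L(u)$ it is induced by the $V$-torsor
\[
\eta=\sum_i c^ix\otimes(1-\zeta^iu).
\]
The class $\eta$ vanishes over $L((u))$, and by \eqref{Sum} also over $L((1/u))$. So the decomposition groups at $t=0$ and $t=\infty$ map onto conjugates of $\langle c\rangle$. By Step 2 the induced $G$-torsor is trivial over the completions at these two points. Lemma \ref{Glue}, applied to the affine line $\mathbb{P}^1\setminus\{1\}$, shows that it is trivial. The completion at $t=1$ is $L((s))$ with $s=1-u$. We conclude that
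\[
(x,\theta_x)\text{ is $L$-neutral, where }\ \theta_x=\sum_{i=1}^{\ell-1}c^ix\otimes(1-\zeta^i).
\]

\emph{Step 4: removing $\theta_x$.} The numbers $1-\zeta^i$ and $1-\zeta^{-i}$ differ by a factor which is a root of unity. If $\ell\leq3$, then \eqref{Sum} gives $\theta_x=-x\otimes(1-\zeta)$, so $x$ is $L$-neutral by Lemma \ref{Rules}.

If $\ell=5$, put $\varphi=c+c^{-1}$ and $\varepsilon=(1-\zeta)/(1-\zeta^2)$. By \eqref{Sum},
\[
\varphi(\varphi+1)=1\quad\text{and}\quad\theta_x=\varphi x\otimes\varepsilon-x\otimes(1-\zeta^2).
\]
By Lemma \ref{Rules}, the pairs $(x,\varphi x\otimes\varepsilon)$ and $(y,(\varphi+1)y\otimes\varepsilon)$ are $L$-neutral for all $x,y\in V$. Given $v\in V$, take $x=(\varphi+1)v$ and $y=\varphi v$. Both second entries then equal $v\otimes\varepsilon$, and $x-y=v$. Using Lemma \ref{Rules} twice more, we see that $(v,v\otimes\varepsilon)$ and then $(v,0)$ are $L$-neutral.

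In all cases the elements of $V$ are $L$-neutral. This contradicts Proposition \ref{Norm}.
\end{proof}

\section{Proof of the Main Theorem}\label{Proof}

\subsection{Bounds for simple groups}

\begin{prop}\label{Simple}
Let $G$ be an anisotropic absolutely simple adjoint $K$-group, and let $\Gamma\leq G(K)$ be finite. Then
\[
|\Gamma|\leq
\begin{cases}
n^2 & \text{in inner type }A_{n-1},\\
4^{r-1} & \text{in inner type }D_r,\ r\geq5\text{ odd},\\
3^6 & \text{in type }E_6,\\
b_2(G) & \text{otherwise},
\end{cases}
\]
where $b_2(G)$ is the number in \eqref{Betti}. In type $D_4$ we have $|\Gamma|\leq128$ unless $\Gamma$ is a $2$-group.
\end{prop}

\begin{proof}
By Theorem \ref{Nilp}, every prime dividing $|\Gamma|$ is the order of a central element $z$ of $\Gamma$. For such an element we write $H=Z_G(z)$, so that $\Gamma\leq H(K)$.

\emph{Classical types.} Type $A$ is covered by Theorem \ref{InnerA} and Lemma \ref{OuterA}. Note that both bounds are at most $4^{n-1}$. In types $B$, $C$ and $D$ the group $\Gamma$ is a $2$-group, except possibly in type $D_4$. For $2$-groups Theorem \ref{pBound} gives $|\Gamma|\leq b_2(G)$.

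If $G$ has type $D_4$ and $\Gamma$ is not a $2$-group, we may take $z$ of order $3$. The Kac coordinates show that $Z(H)$ is a torus of dimension $j\geq1$, and that $H^{\mathrm{ad}}$ has only factors of type $A$. By Lemma \ref{Tori}, $|\Gamma|\leq2^j4^{4-j}\leq128$.

\emph{Inner type $D_r$ with $r\geq5$ odd.} As $\Gamma$ is a $2$-group, we may assume that the characteristic is not $2$. Then $G=\PGO^+(B,\tau)$, where $B$ has degree $2r$ and $\tau$ is an anisotropic orthogonal involution of trivial discriminant. Let $\Gamma_0$ be the kernel of the multiplier map $\mu:\Gamma\to K^*/K^{*2}$, and let $\overline{\Gamma}=\Gamma/\Gamma_0$. The group $\Gamma_0$ lifts to a group of $2|\Gamma_0|$ isometries of reduced norm $1$. Lemma \ref{Isom} gives idempotents $e_1,\dots,e_m$, which are permuted by $\overline{\Gamma}$. Let $d_i$ be the degree of $e_iBe_i$, so that $\sum d_i=2r$.

We claim that the order of the stabilizer $\overline{\Gamma}_i$ of $e_i$ divides $d_i^2$. For lifts $b$ of its elements, the products $be_i$ define a homomorphism from a twisted group algebra of $\overline{\Gamma}_i$ to $e_iBe_i$, and $(be_i)^2=\pm\tau(b)b\,e_i$. Since $\mu$ is injective on $\overline{\Gamma}$ and $-1$ is a square, the centre of this semisimple algebra is a multiquadratic field. So the algebra is simple, and its dimension divides $d_i^2$ by the double centralizer theorem.

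As $4\nmid2r$, some $e_i$ has an orbit of length $o$ with $4\nmid od_i$. Hence $|\overline{\Gamma}|\leq o\,\nu(d_i)^2\leq4$, and $|\overline{\Gamma}|=4$ forces this $d_i$ to be even. If all $d_j$ are even, then $m\leq r$ and $|\Gamma|\leq4\cdot2^{r-1}\leq4^{r-1}$.

Suppose that some $d_j$ is odd. Then $|\Gamma_0|\leq2^{m-2}$ by the condition on the reduced norm. Moreover $B$ is split, and $\tau$ is adjoint to an anisotropic quadratic form $q=q_1\perp\dots\perp q_m$ of square determinant, with $\dim q_j=d_j$. If $|\Gamma|>4^{r-1}$, then $(m,|\overline{\Gamma}|)$ is $(2r,2)$ or $(2r-1,4)$. A non-trivial element of $\overline{\Gamma}$ has a non-square multiplier $a$. By the claim it permutes the one-dimensional summands in pairs, and each pair has determinant $a$ modulo squares. In the first case $\det q=a^r$ is not a square. In the second case the two-dimensional summand has square determinant, so it is isotropic. Both conclusions are absurd.

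\emph{Type $E_6$.} If $\Gamma$ is a $3$-group, then $|\Gamma|\leq1728<3^7$ by Theorem \ref{pBound}. Otherwise, by Lemma \ref{Primes}, we may take $z$ of order $2$. There are two possibilities for $H$. If it has type $A_1\times A_5$ and centre of order $2$, then $|\Gamma|\leq2\cdot4\cdot64<3^6$. If it has type $D_5$ and its centre is a one-dimensional torus, then $\Gamma$ is a $2$-group by Lemmas \ref{Tori} and \ref{Primes}, and so $|\Gamma|\leq2^7$.

\emph{Types $G_2$, $F_4$, $E_7$ and $E_8$.} Theorem \ref{pBound} handles $2$-groups. Otherwise take $z$ of odd prime order $p$. By Lemma \ref{Primes}, $H$ is semisimple of inner type with centre of order $p$.

In types $G_2$ and $F_4$ we have $p=3$, and $H$ has type $A_2$ or $A_2\times A_2$. So $\Gamma$ is a $3$-group by Theorem \ref{InnerA}, and Theorem \ref{pBound} gives $|\Gamma|\leq3$ and $|\Gamma|\leq27$ respectively. In type $E_7$ the group $H$ has type $A_2\times A_5$, and $|\Gamma|\leq3\cdot9\cdot36<2^{11}$. In type $E_8$ it has type $A_8$, $A_2\times E_6$ or $A_4\times A_4$. These give the bounds $3^5$, $3^9$ and $5^5$, all smaller than $2^{15}$.
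\end{proof}

\subsection{The upper bound}
By Section \ref{AutF} we may assume that $G_X$ is anisotropic. Let $\Gamma\leq\Aut_K(X)$ be finite.

Suppose first that $F$ is simple. The subgroup $\Gamma\cap G_X(K)$ has index at most $|O_F|$, and $G_X$ has inner type if $O_F=1$. So Proposition \ref{Simple} gives $|\Gamma|\leq c(F)$, except possibly when $G_X=\PGL_1(D)$ and $\Gamma$ contains an outer automorphism. In that case the division algebra $D$ has an anti-automorphism, so its degree $n$ is a power of $2$. Then $|\Gamma|\leq2n^2\leq2^n\nu(n)$.

For $F=\prod F_i^{m_i}$, the elements of $\Gamma$ which do not permute the simple factors of $F$ form a subgroup of index at most $\prod m_i!$. By \eqref{dec} this subgroup embeds in $\prod_j\Aut_{K_j}(X_j)$. Hence $|\Gamma|\leq c(F)$.

\subsection{Optimality}\label{Examples}
Anisotropy is preserved by purely transcendental extensions. Taking products, it therefore suffices to treat simple $F$. We need an anisotropic form $G$ of $G_F$ over $K=\CC(t_1,\dots,t_N)$ and a group of $c(F)$ automorphisms of $G$, such that both this group and the Galois group act on the Dynkin diagram through $O_F$. Then $X$ is the variety of parabolic subgroups of $G$ of the appropriate type.

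\subsubsection{Classical types}
The two standard generators of the symbol division algebra $(t_1,t_2)_n$ generate a group of order $n^2$ modulo scalars.

For the other cases, recall that a diagonal quadratic form whose coefficients are distinct square-free monomials in the variables is anisotropic. Write $n=2^sk$ with $k$ odd, let $M=K(\sqrt{t_1},\dots,\sqrt{t_s})$, and consider on $M^k$ the form
\[
q_n(x_1,\dots,x_k)=2^{-s}\sum_j t_{s+j}\Tr_{M|K}(x_j^2).
\]
In the basis of square-free monomials in the $\sqrt{t_i}$ it is diagonal of the above kind. The sign changes of this basis and the multiplications by the $\sqrt{t_i}$ are similitudes. Modulo scalars they generate a group $\Sigma_n$ of order $2^{n-1}\nu(n)$. Let $u$ and $v$ be two further variables.
\begin{itemize}
\item The groups $\Sigma_{2r+1}$ and $\Sigma_{2r}$ settle type $B_r$, and type $D_r$ with $|O_F|=2$.
\item If $r$ is even, then $q_{2r}$ has trivial discriminant, and the proper similitudes in $\Sigma_{2r}$ form a group of order $2^{2r-1}\nu(r)$. If $r$ is odd, we use the form $\langle t_1,\dots,t_{2r-1},t_1\cdots t_{2r-1}\rangle$ and its sign changes of determinant $1$, which give a group of order $4^{r-1}$. This settles type $D_r$ with $O_F=1$.
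\item The form $q_n$ extends to a hermitian form over $K(\sqrt{u})$. This is anisotropic, as its trace form is $q_n\otimes\langle1,-u\rangle$. The group $\Sigma_n$ and conjugation give $2^n\nu(n)$ automorphisms in outer type $A_{n-1}$.
\item Likewise $q_r$ extends to an anisotropic hermitian form over the quaternion algebra $(u,v)$. The group $\Sigma_r$ and the multiplications by the two standard generators give $2^{r+1}\nu(r)$ automorphisms in type $C_r$.
\end{itemize}

\subsubsection{Exceptional types and triality}
The next lemma is a standard property of loop forms \cite{GP}. The fixed point argument in its proof is that of J.~Koll\'ar and E.~Szab\'o (appendix to \cite{RY}).

\begin{lem}\label{Loop}
Let $F$ be a complex flag variety, and let $S\leq G_F$ be a finite abelian group without non-zero fixed vectors in the Lie algebra $\mathfrak{g}$ of $G_F$. Then $F$ has a form $X$ over some $\CC(t_1,\dots,t_N)$ such that $G_X$ is anisotropic and $\Aut(X)$ contains the centralizer of $S$ in $\Aut(F)$.
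\end{lem}

\begin{proof}
Write $S=\prod_{i=1}^N\mu_{n_i}$, acting diagonally on $\mathbb{A}^N$, and twist $F$ by the generic fibre of $\mathbb{A}^N\to\mathbb{A}^N/S$. The centralizer of $S$ acts on the twist $X$. A proper parabolic subgroup of $G_X$ would give an $S$-equivariant rational map from $\mathbb{A}^N$ to a projective variety of proper parabolic subgroups of $G_F$. Restricting successively to coordinate hyperplanes, we find an $S$-stable proper parabolic subalgebra $\mathfrak{p}$. The trace of the adjoint action on $\mathfrak{p}$ is a non-zero invariant linear form on $\mathfrak{p}$. So $S$ fixes a non-zero vector, a contradiction.
\end{proof}

In view of the upper bound, it suffices to find such an $S$ whose centralizer has at least $c(F)$ elements.

\emph{Types $G_2$, $F_4$, $E_7$ and $E_8$.} Let $T$ be a maximal torus, of dimension $r$, and let $\vartheta\in G_F$ be a Chevalley involution, lifting $-1\in W$. If no root is trivial on a subgroup $A\leq T[2]$, then $S=A\times\langle\vartheta\rangle$ has no non-zero fixed vector in $\mathfrak{g}$. Every $w\in W$ has $2^r$ lifts commuting with $\vartheta$. Indeed, if $n$ is a lift and $\vartheta n\vartheta^{-1}=nt$, these are the $nt'$ with $t'^2=t$. So the centralizer of $S$ has at least $2^r|W_A|$ elements, where $W_A$ is the pointwise stabilizer of $A$ in $W$. For $G_2$ and $F_4$ take $A=T[2]$ and note that $-1\in W_A$.

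For $E_7$ and $E_8$ let $Q$ be the root lattice. The form $(x,x)/2$ induces a non-singular quadratic form on $\overline{Q}=Q/2Q$, and $W$ maps onto its orthogonal group with kernel $\pm1$ (Chapter VI, \S4, Exercises 1 and 3 in \cite{Bo}). There is a totally singular subspace $U$ of dimension $3$ for $E_7$ and $4$ for $E_8$. It contains the class of no root, so we may take $A=\Hom(\overline{Q}/U,\pm1)$. The orthogonal maps
\[
x\mapsto x+(x,u)u'+(x,u')u\qquad(u,u'\in U)
\]
act trivially on $\overline{Q}/U$ and generate a copy of $\bigwedge^2U$. So $|W_A|\geq2^4$ and $|W_A|\geq2^7$ respectively, as required.

\emph{Type $E_6$.} The first Tits construction gives a $(\ZZ/3\ZZ)^3$-grading of the complex Albert algebra $J$, in which each component is a line spanned by an element of non-zero norm. Let $S\leq\Aut(J)$ be the character group of the grading. The group $G_F$ consists of the norm similarities of $J$ modulo scalars, and $\mathfrak{g}$ consists of the endomorphisms annihilating the norm. An $S$-fixed element of $\mathfrak{g}$ preserves each homogeneous line, and so it is zero.

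For $x\neq0$ homogeneous of degree $a$, the norm similarity $U_x$ shifts degrees by $2a$, so it commutes with $S$ up to scalars. Together with $S$ these give $3^6$ elements of the centralizer in $G_F$. The outer automorphism $g\mapsto{}^tg^{-1}$, taken with respect to the trace form, also centralizes $S$. This gives the extra factor $2$ when $|O_F|=2$.

\emph{Type $D_4$ with $O_F\cong S_3$.} Let $S\leq G_2$ be the character group of the standard $(\ZZ/2\ZZ)^3$-grading of the octonions. It acts on the eight basis vectors by distinct characters, so it has no non-zero fixed vector in $\mathfrak{so}_8$. Its centralizer in $G_F$ contains $2^6$ sign changes, and the left multiplications by the basis vectors, which induce $2^3$ distinct permutations of the basis lines. Finally, $G_2$ is centralized by a group of automorphisms mapping onto $S_3$. We obtain $6\cdot2^9=3072$ elements.

This completes the proof of Theorem \ref{Main}.\qed

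\section{Reductive groups and non-ruled forms}\label{Last}

\begin{proof}[Proof of Theorem \ref{Red}]
Nilpotency is Theorem \ref{Nilp}. Put $\beta(r)=2^{\lfloor9r/4\rfloor}$. Since $\beta(r)\beta(r')\leq\beta(r+r')$, induction on the dimension lets us assume that $G$ has no non-trivial proper smooth connected normal $K$-subgroup. Tori are covered by Lemma \ref{Tori}. So let $G$ be semisimple with $G^{\mathrm{ad}}=R_{L/K}G_1$, where $G_1$ is absolutely simple. Let $\Gamma\leq G(K)$ be finite.

The bounds of Proposition \ref{Simple} for a group of rank $r'$ are at most $\beta(r')$. Indeed, they are at most $4^{r'}$ outside type $D$, and in type $D$ we use $\nu(r')\leq2^{1+\lfloor r'/4\rfloor}$. The centre of $G$ has order at most $2^r$. Hence, if $[L:K]\geq2$, then $|\Gamma|\leq2^{r+\lfloor9r/8\rfloor}\leq\beta(r)$.

Now let $L=K$. If $\Gamma$ is a non-trivial $2$-group, then $|\Gamma|\leq b_2(G)\leq b_2(G^{\mathrm{ad}})\leq\beta(r)$. Otherwise, by Lemma \ref{Primes}, we need only consider type $D_4$, the exceptional types, and type $A_{n-1}$ with $n\neq2,4$. Multiply the bound of Proposition \ref{Simple} by the order of the centre. This gives at most $4\cdot128=\beta(4)$ in type $D_4$. It gives at most $4^r$ in all other cases, except for $G=\SL_1(D)$ with $D$ of degree $3$. There $|\Gamma|\leq3$, because the elements of finite order in the division algebra $D$ lie in $K$.

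For optimality write $r=4a+b$ with $0\leq b\leq3$. Take the product of $a$ groups of type $D_4$ and $b$ groups of type $A_1$ from Section \ref{Examples}. It has a finite subgroup of order $2^{9a+2b}=\beta(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NonRuled}]
For simple $F$ we have $c(F)\leq4^{\dim F}$. Indeed, let $r$ be the rank of $G_F$. Outside type $D$ we have $c(F)\leq4^r$ and $\dim F\geq r$. In type $D$ we have $c(F)\leq4^{2r-2}$ and $\dim F\geq2r-2$.

Assume that $X$ is not ruled, so that $G_X$ is anisotropic. A form of a flag variety becomes rational over its own function field. Hence no two factors of \eqref{dec} are isomorphic, and every automorphism of $X$ preserves each of them.

Consider one factor $R_{K_j/K}X_j$, and put $m=[K_j:K]$ and $e=\dim X_j$. Its $K$-automorphisms induce at most $m$ permutations of its $m$ geometric factors, since these permutations commute with a transitive Galois action. By Theorem \ref{Main}, a finite group of automorphisms of this factor has order at most $m\cdot4^e\leq4^{me}$. Multiplying over $j$ gives the bound $4^d$.

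Finally, let $X$ be the product of the $d$ conics attached to the quaternion algebras $(t_{2i-1},t_{2i})$ over $\CC(t_1,\dots,t_{2d})$. It carries a faithful action of $(\ZZ/2\ZZ)^{2d}$. The $d$ Brauer classes are linearly independent, so by Theorem 2.1 in \cite{KM} every rational map $X\dashrightarrow X$ is dominant. A variety birational to $Y\times\mathbb{P}^1$ has a non-dominant rational self-map, namely the projection to a general $Y\times\{a\}$. So $X$ is not ruled.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Al]{Al} A.~V.~Alekseevskii, \emph{Finite commutative Jordan subgroups of complex simple Lie groups}, Funct. Anal. Appl. 8 (1974).

\bibitem[BB]{BB} P.~F.~Baum, W.~Browder, \emph{The cohomology of quotients of classical groups}, Topology 3 (1965).

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, 1968.

\bibitem[BS]{BS} A.~Borel, J.-P.~Serre, \emph{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. 27 (1953).

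\bibitem[BZ]{BZ} T.~Bandman, Yu.~G.~Zarhin, \emph{Jordan groups, conic bundles and abelian varieties}, Algebr. Geom. 4 (2017).

\bibitem[CGR]{CGR} V.~Chernousov, P.~Gille, Z.~Reichstein, \emph{Reduction of structure for torsors over semilocal rings}, Manuscripta Math. 126 (2008); arXiv:0710.2064.

\bibitem[De]{De} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977).

\bibitem[DM]{DM} F.~Digne, J.~Michel, \emph{Groupes r\'eductifs non connexes}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem[FP]{FP} E.~M.~Friedlander, B.~Parshall, \emph{\'Etale cohomology of reductive groups}, Lecture Notes in Math. 854, Springer, 1981.

\bibitem[Gi]{Gi} P.~Gille, \emph{La R-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES 86 (1997).

\bibitem[GP]{GP} P.~Gille, A.~Pianzola, \emph{Torsors, reductive group schemes and extended affine Lie algebras}, Mem. Amer. Math. Soc. 226 (2013); arXiv:1109.3405.

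\bibitem[Gu]{Gu} A.~Guld, \emph{Boundedness properties of automorphism groups of forms of flag varieties}, arXiv:1806.05400.

\bibitem[Ka]{Ka} V.~G.~Kac, \emph{Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups}, Invent. Math. 80 (1985).

\bibitem[KM]{KM} N.~A.~Karpenko, A.~S.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. 172 (2008).

\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem[Po]{Po} V.~L.~Popov, \emph{On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}, CRM Proc. Lecture Notes 54 (2011).

\bibitem[Ro]{Ro} D.~J.~S.~Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem[RR]{RR} M.~S.~Raghunathan, A.~Ramanathan, \emph{Principal bundles on the affine line}, Proc. Indian Acad. Sci. Math. Sci. 93 (1984).

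\bibitem[RY]{RY} Z.~Reichstein, B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. 52 (2000).

\bibitem[Se]{Se} J.-P.~Serre, \emph{How to use finite fields for problems concerning infinite fields}, Contemp. Math. 487 (2009); arXiv:0903.0517.

\bibitem[St]{St} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975).

\bibitem[SV]{SV} C.~Shramov, V.~Vologodsky, \emph{Boundedness for finite subgroups of linear algebraic groups}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2009.14485.

\end{thebibliography}

\end{document}
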